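# The exact accuracy of the semistable approximation to a St. Petersburg sum and its maximum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fukker, Györfi and Kevei represented the semistable approximation to a generalized St. Petersburg sum as a mixture over the values of the maximum. We expand every term of this mixture to arbitrary order, with bounds uniform in the maximum, and determine the exact order of the remainder for all $0<\alpha<2$ and $0<p<1$. The answer depends on the arithmetic of the payoff base $\lambda$. If $\lambda$ is transcendental, the expansion is valid to all orders. If $\lambda$ is algebraic, it is valid exactly down to $n^{-\beta}(\log n)^{-\kappa/2}$, where $\beta$ and $\kappa$ are read off the minimal polynomial. This also improves the best known remainder for the sum alone in every nonlattice game.

## 1. Setting and previous results

Fix $0<p<1$ and $0<\alpha<2$, and put
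$$q=1-p,\qquad r=1/q,\qquad \lambda=r^{1/\alpha}>\sqrt r,\qquad \nu_\ell=pq^{\ell-1}\quad(\ell\in\mathbb Z).$$
Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbb P(X=\lambda^\ell)=\nu_\ell$ for $\ell\ge1$. For $n\ge2$ let $S_n$ and $X_n^*$ be the sum and the maximum of the first $n$ terms. Put
$$m=\lceil\log_rn\rceil,\qquad \gamma_n=nq^m\in(q,1],\qquad Z_n=n^{-1/\alpha}S_n-\mu_n,$$
where $\mu_n=n^{1-1/\alpha}p/(q^{1/\alpha}-q)$ if $\alpha\ne1$, and $\mu_n=pr\log_rn$ if $\alpha=1$.

Csörgő [4] proved that the distribution function of $Z_n$ is uniformly within $O(\varepsilon_n)$ of a semistable distribution function $G_{\gamma_n}$, where
$$\varepsilon_n=\begin{cases}1/n,&\alpha<1,\\ (\log n)^2/n,&\alpha=1,\\ n^{1-2/\alpha},&\alpha>1.\end{cases}$$
Fukker, Györfi and Kevei [7, Proposition 6] found distribution functions $\widetilde G_{j,\gamma}$ such that, for each fixed $j\in\mathbb Z$,
$$\operatorname{err}(n,j):=\sup_x\big|\mathbb P(Z_n\le x\mid X_n^*=\lambda^{m+j})-\widetilde G_{j,\gamma_n}(x)\big|\to0.\tag{1.1}$$
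From this they deduced their main theorem,
$$G_\gamma=\sum_{j\in\mathbb Z}p_{j,\gamma}\widetilde G_{j,\gamma},\qquad p_{j,\gamma}=e^{-\gamma q^j}-e^{-\gamma q^{j-1}}.\tag{1.2}$$

The best related results that I know are these.

* **With the maximum.** Gut and Martin-Löf [9] and Berkes, Györfi and Kevei [2] obtained analogous limit theorems for trimmed sums, and [2] gives their tail asymptotics. Buchmann, Fan and Maller [3] proved representations of type (1.2) for general Lévy processes. I know of no rate in (1.1), and of no version uniform in $j$.
* **For the sum alone.** Csörgő [5] obtained short asymptotic expansions, and Pap [11] obtained expansions of arbitrary length. Kevei [10] treats general semistable limits. However long the expansion, Pap's remainder for the distribution function is $O(n^{-1/\alpha})$, reduced at best to $o(n^{-1/\alpha})$ in the nonlattice case $\lambda\notin\mathbb N$. He remarks that these rates "seem to be optimal", and that for $\alpha=1$ longer expansions cannot improve on $O(1/n)$.

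The obstacle is that $X$ never satisfies Cramér's condition. For Gaussian limits, Diophantine conditions can partly replace it; see Angst and Poly [1] and Dolgopyat and Fernando [6]. We shall need no hypothesis on $\lambda$. Our arithmetic arguments use ideas from Pisot's work on powers modulo one (see [13]) and from Garsia's separation lemma [8].

## 2. Results

### The expansion

For $0\le k\le\infty$ define
$$\chi(w)=\sum_{\ell\le0}\nu_\ell\big(e^{w\lambda^\ell}-1-w\lambda^\ell\big),\qquad f_k(t)=\sum_{\ell=1}^k\nu_\ell e^{\mathrm it\lambda^\ell},\qquad \psi_k(t)=f_k(t)-1+\chi(\mathrm it).$$
The function $\chi$ is entire because $q\lambda^2>1$. Define polynomials $A_{n,L}$ by expanding at $s=0$:
$$\Phi(s,y,w):=\big(1+sy-\chi(sw)\big)^{n/s}=e^{ny}\sum_{L\ge0}A_{n,L}(y,w)s^L.\tag{2.1}$$
Thus $A_{n,0}=1$ and $A_{n,1}=-\frac n2(y^2+\chi''(0)w^2)$. Each $A_{n,L}$ is also a polynomial in $n$.

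Write $\widehat F(t)=\int e^{\mathrm itx}\,dF(x)$. Let $K^{(L)}_{n,k}$ be the distribution function of the finite signed measure with
$$\widehat K^{(L)}_{n,k}(t)=e^{n\psi_k(t)}A_{n,L}(\psi_k(t),\mathrm it),$$
and put $H^{(L)}_{n,k}=K^{(L)}_{n,k}-K^{(L)}_{n,k-1}$ for $k\ge1$.

These functions exist and are smooth. Indeed, keeping only the term with $1/\lambda<|t|\lambda^\ell\le1$ gives
$$\operatorname{Re}\chi(\mathrm it)\le-c|t|^\alpha\qquad(|t|\ge1).\tag{2.2}$$
So $e^{n\chi(\mathrm it)}$ times any polynomial in $\chi(\mathrm it)$ and $t$ is a Schwartz function. Also, $e^{n(f_k-1)}$ times any polynomial in $f_k$ is the transform of a finite measure, and these measures converge in total variation as $k\to\infty$. This shows as well that $K^{(L)}_{n,k}\to K^{(L)}_{n,\infty}$ uniformly.

The leading terms are those of (1.2). Summing a geometric series gives
$$n\psi_{m+j}(vn^{-1/\alpha})-\mathrm iv\mu_n=\Psi_{j,\gamma_n}(v),\tag{2.3}$$
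where, with $x_\ell=\lambda^\ell\gamma^{-1/\alpha}$,
$$\Psi_{j,\gamma}(v)=-\gamma q^j+\mathrm iv\,b_{j,\gamma}+\gamma\sum_{\ell\le j}\nu_\ell\big(e^{\mathrm ivx_\ell}-1-\mathrm ivx_\ell\big).$$
Here $b_{j,\gamma}=p\lambda(q\lambda)^j\gamma^{1-1/\alpha}/(q\lambda-1)$ if $\alpha\neq1$, and $b_{j,\gamma}=pr(j-\log_r\gamma)$ if $\alpha=1$. Formula (2.3) also holds for $j=\infty$, with $\Psi_{\infty,\gamma}(v)=\Psi_{0,\gamma}(v)+\gamma\sum_{\ell\ge1}\nu_\ell e^{\mathrm ivx_\ell}$.

By their definitions in [7], $G_\gamma$ has transform $e^{\Psi_{\infty,\gamma}}$, and $p_{j,\gamma}\widetilde G_{j,\gamma}$ has transform $e^{\Psi_{j,\gamma}}-e^{\Psi_{j-1,\gamma}}$. Hence, in the normalization of $Z_n$,

* $H^{(0)}_{n,m+j}$ is $p_{j,\gamma_n}\widetilde G_{j,\gamma_n}$;
* $K^{(0)}_{n,\infty}$ is $G_{\gamma_n}$;
* $K^{(0)}_{n,\infty}+\dots+K^{(L)}_{n,\infty}$ is the expansion denoted $G_{n,L}$ in [11].

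The errors to be studied are
$$E_L(n,k)=\sup_x\Big|\mathbb P(S_n\le x,\ X_n^*=\lambda^k)-\big(H^{(0)}_{n,k}+\dots+H^{(L)}_{n,k}\big)(x)\Big|,$$
$$E_L(n)=\sup_x\Big|\mathbb P(S_n\le x)-\big(K^{(0)}_{n,\infty}+\dots+K^{(L)}_{n,\infty}\big)(x)\Big|.$$

### The exact order of the error

If $\lambda$ is algebraic, let $P(x)=a\prod_{i=1}^d(x-\lambda_i)$ be its primitive minimal polynomial over $\mathbb Z$, with $a>0$ and $\lambda_1=\lambda$. Put
$$\beta=\log_r\Big(a\prod_{i=1}^d\max\big(\sqrt r,|\lambda_i|\big)\Big),\qquad \kappa=\#\{i:|\lambda_i|=\sqrt r\},\qquad \Delta_n=n^{-\beta}(\log n)^{-\kappa/2}.$$
Thus $r^\beta$ is the Mahler measure of $P(\sqrt r\,x)$. If $\lambda$ is transcendental, put $\Delta_n=0$.

**Theorem 1.** *Fix $L\ge0$ and $j\in\mathbb Z$. As $n\to\infty$:*

*(a)* $\displaystyle E_L(n,m+j)\ \asymp\ \sum_{k\ge1}E_L(n,k)\ \asymp\ E_L(n)\ \asymp\ \varepsilon_n^{L+1}+\Delta_n.$

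*(b)* $\operatorname{err}(n,j)\asymp\varepsilon_n$.

*(c) If $\lambda$ is algebraic, then*
$$\max_x\mathbb P(S_n=x)\asymp\max_x\mathbb P(S_n=x\mid X_n^*=\lambda^{m+j})\asymp\Delta_n.$$
*In particular, no continuous approximation to either distribution function has error $o(\Delta_n)$.*

For $L=0$, part (a) gives a sharp term-by-term form of (1.2) at finite $n$:
$$\sum_{j\in\mathbb Z}\sup_x\big|\mathbb P(Z_n\le x,\ X_n^*=\lambda^{m+j})-p_{j,\gamma_n}\widetilde G_{j,\gamma_n}(x)\big|\asymp\varepsilon_n.$$
The terms with $j\le-m$ contribute only $e^{-n}$ here.

Since $\beta\ge1/\alpha+(d-1)/2+\log_ra$, the order $n^{-1/\alpha}$ is optimal exactly when $\lambda$ is an integer. In every other case Theorem 1 gains a power of $n$ over [11], also when $\alpha=1$. Some examples follow.

| Game | Error of all sufficiently long expansions |
|---|---|
| $p=1/2$, $\alpha=3/2$ | $\asymp n^{-2}$, previously $o(n^{-2/3})$ |
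| $p=1/2$, $\alpha=d/b$ in lowest terms | $\asymp n^{-b}$ |
| $p=1/3$, $\alpha=1$ | $\asymp n^{-\log3/\log(3/2)}$ |
| $\sqrt r=3-\sqrt2$, $\lambda=3+\sqrt2$ | $\asymp n^{-1/\alpha-1/2}(\log n)^{-1/2}$ |
| $\lambda$ transcendental | smaller than any prescribed power of $1/n$ |

### Uniformity in the maximum

For $k\ge1$ put
$$h=\min(k,m),\qquad \theta=nq^h>q,\qquad W_{n,k}=e^{-nq^k}-e^{-nq^{k-1}}=p_{k-m,\gamma_n},$$
$$\varepsilon_{n,k}=nq^{2h}+\begin{cases}q^h,&\alpha<1,\\ h^2q^h,&\alpha=1,\\ q^{(2/\alpha-1)h},&\alpha>1.\end{cases}$$
For algebraic $\lambda$ put $D_h=r^{\beta h}h^{\kappa/2}$ and $\Delta_{n,k}=1/(D_h\theta^{d/2})$. For transcendental $\lambda$ put $\Delta_{n,k}=0$.

**Theorem 2.** *For each $L\ge0$ there are $c,C>0$ such that, for all $n\ge2$ and $k\ge1$:*

*(a)* $E_L(n,k)\le CW_{n,k}\big(\varepsilon_{n,k}^{L+1}+\Delta_{n,k}\big)$.

*(b)* $\operatorname{err}(n,k-m)\le C\varepsilon_{n,k}$.

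*(c)* $\max_x\mathbb P(S_n=x\mid X_n^*=\lambda^k)\ge c\Delta_{n,k}$.

So (1.1) holds, and $E_0(n,k)/W_{n,k}\to0$, whenever $n\to\infty$ and $nq^{2k}\to0$. There is no upper restriction on $k$. For $E_0(n,k)/W_{n,k}\to0$ this range cannot be enlarged. If $nq^{2k}\ge c$, then $W_{n,k}\sim e^{-nq^k}$, whereas $\mathbb P(X_n^*=\lambda^k)\le e^{-nq^k-c/2}$.

Below, constants may change from line to line. They depend only on $p,\alpha,L$, and in Section 6 also on $j$.

## 3. Powers of $\lambda$ modulo one

Let $\|x\|$ be the distance from $x$ to $\mathbb Z$, and put
$$V_h(\xi)=\sum_{\ell=0}^hr^{h-\ell}\|\xi\lambda^\ell\|^2.$$
Then $\sqrt{V_h}$ is even and subadditive, and $V_{h-i}\le r^{-i}V_h$.

*Convention.* If $\lambda$ is transcendental, set $d=1$, $\kappa=0$, $\beta=L+1$ and $D_h=r^{\beta h}$. Since $\varepsilon_{n,k}\ge q^h$, in both the algebraic and the transcendental case
$$1/(D_h\theta^{d/2})\le C\big(\varepsilon_{n,k}^{L+1}+\Delta_{n,k}\big).\tag{3.1}$$

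For algebraic $\lambda$, write $(\lambda)=\mathfrak a\mathfrak b^{-1}$ with coprime integral ideals of $\mathbb Q(\lambda)$. We use the standard fact that $\mathfrak b$ has norm $a$. For $\zeta\in\mathbb Q(\lambda)$, let $\zeta^{(i)}$ be its image under the embedding $\lambda\mapsto\lambda_i$. Put
$$B_i(h)=\Big(\sum_{\ell=0}^hr^{h-\ell}|\lambda_i|^{2\ell}\Big)^{1/2}.$$
Summing the geometric series gives, for $h\ge1$,
$$B_1(h)\asymp\lambda^h,\qquad B_i(h)\asymp B_i(h-1),\qquad a^h\prod_{i=1}^dB_i(h)\asymp D_h.\tag{3.2}$$

**Lemma 3.** *There are $v_0\in(0,1/4]$, $h_0\ge1$ and $c>0$ with the following property. If $h\ge h_0$, $0<v\le v_0$ and $V_h(\xi)\le v$, then*
$$\lambda^h|\xi|\le\sqrt v\qquad\text{or}\qquad\lambda^h|\xi|\ge cD_hv^{-(d-1)/2}.$$

*Proof.* For $0\le\ell\le h$ let $z_\ell$ be an integer nearest to $\xi\lambda^\ell$, and put $e_\ell=z_\ell-\xi\lambda^\ell$. Then
$$\sum_{\ell=0}^h r^{h-\ell}e_\ell^2\le v.\tag{3.3}$$
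If $z_h=0$, the first alternative holds, so assume $z_h\neq0$. Take $v_0$ so small that $(1+\lambda)\sqrt{v_0}<1$. Then $|z_{\ell+1}-\lambda z_\ell|<1$, so $z_\ell=0$ implies $z_{\ell+1}=0$. Hence $z_0\ne0$ and $|\xi|\ge1/2$.

For a polynomial $Q=\sum c_ix^i$ write $(Qz)_\ell=\sum c_iz_{\ell+i}$ for $0\le\ell\le h-\deg Q$. Define $Qe$ in the same way, and put $|Q|_1=\sum|c_i|$.

*Algebraic case.* Take $|P|_1\sqrt{v_0}<1$ and $h_0\ge d$. The integers $(Pz)_\ell=(Pe)_\ell$ have modulus less than one, so they vanish. The trace form is nondegenerate, so some $\zeta\in\mathbb Q(\lambda)$ satisfies $\operatorname{Tr}(\zeta\lambda^\ell)=z_\ell$ for $0\le\ell<d$. By the recurrence $Pz=0$, this holds for all $\ell\le h$. Clearly $\zeta\neq0$.

Let $\lambda_0^*,\dots,\lambda_{d-1}^*$ be the trace-dual basis of $1,\dots,\lambda^{d-1}$. Fix an integer $N_0\geq1$ such that every $N_0\lambda_i^*$ is an algebraic integer. For $0\le\ell\le h-d+1$ we have $\zeta\lambda^\ell=\sum_iz_{\ell+i}\lambda_i^*$. So both $N_0\zeta$ and $N_0\zeta\lambda^{h-d+1}$ are algebraic integers. Thus $\mathfrak b^{h-d+1}$ divides $N_0\zeta$, and taking norms gives
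$$\prod_{i=1}^d|\zeta^{(i)}|\ge ca^h.\tag{3.4}$$

Next, $e_\ell=\sum_i\delta_i\lambda_i^\ell$, where $\delta_1=\zeta-\xi$ and $\delta_i=\zeta^{(i)}$ for $i\ge2$. With $P_i(x)=P(x)/(x-\lambda_i)$ we get
$$(P_ie)_\ell=\delta_iP'(\lambda_i)\lambda_i^\ell\qquad(0\le\ell\le h-d+1).$$
Take squared moduli, multiply by $r^{h-\ell}$ and sum. By Cauchy–Schwarz, (3.2) and (3.3),
$$|\delta_i|B_i(h)\le C\sqrt v.$$
Inserting these bounds for $i\ge2$ in (3.4) yields $\lambda^h|\zeta|\ge cD_hv^{-(d-1)/2}$. The bound for $i=1$ and $|\xi|\ge1/2$ give $|\zeta|\le C|\xi|$. This proves the second alternative.

*Transcendental case.* Suppose that $\lambda^h|\xi|\le r^{\beta h}$, so that $|z_\ell|\le2r^{\beta h}$. We derive a contradiction for large $h$.

By Siegel's lemma for one equation, for each $1\le N\le h$ there is a nonzero $Q\in\mathbb Z[x]$ of degree at most $N$ with $(Qz)_0=0$ and with all coefficients bounded by $(2(N+1)r^{\beta h})^{1/N}$. Let $g=\lfloor h/4\rfloor$, with $h$ so large that $g\ge\lceil8\beta\rceil$. We use the lemma twice.

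* With $N=\lceil8\beta\rceil$ it gives $Q_1$ of bounded degree, with $|Q_1|_1\le Cr^{h/8}$.
* With $N=g$ it gives $Q_2$ with bounded coefficients, so $|Q_2|_1\le Ch$.

By (3.3), $|e_\ell|\le r^{-h/4}$ for $\ell\le2g$. Hence for $Q\in\{Q_1,Q_2\}$, $0\le\ell<g$ and large $h$,
$$|(Qz)_{\ell+1}-\lambda(Qz)_\ell|=|(Qe)_{\ell+1}-\lambda(Qe)_\ell|\le(1+\lambda)|Q|_1r^{-h/4}<1.$$
By induction, the integers $(Qz)_\ell$ vanish for $0\le\ell\le g$.

Let $Q_0\in\mathbb Z[x]$ be a primitive greatest common divisor of $Q_1$ and $Q_2$. We can write $Q_0=U_1Q_1+U_2Q_2$ with $U_1,U_2\in\mathbb Q[x]$ of degree at most $g$. Therefore $(Q_0z)_0=0$.

The degree of $Q_0$ is bounded because $Q_0\mid Q_1$. Its roots are bounded because they are roots of $Q_2$. Its leading coefficient is bounded because, by Gauss's lemma, it divides that of $Q_2$. So $Q_0$ lies in a finite set of nonzero integer polynomials that does not depend on $h$ or $\xi$. As $\lambda$ is transcendental, $|Q_0(\lambda)|\ge c$. But
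$$\tfrac12|Q_0(\lambda)|\le|\xi Q_0(\lambda)|=|(Q_0e)_0|\le Cr^{-h/4},$$
which is impossible for large $h$. ∎

**Lemma 4.** *Fix $c_0>0$. Let $h\ge h_0+3$ and $q\le\theta\le r^h$. Put $\sigma=\sqrt\theta\lambda^h$ and $T=D_h\theta^{d/2}/\sigma$. Then*
$$\int_{1/2<|\xi|\le T}e^{-c_0\theta V_{h-3}(\xi)}\frac{d\xi}{|\xi|}\le\frac C{\sigma T}.$$

*Proof.* Put $v=qv_0/\theta\le v_0$ and $\Omega_i=\{\xi:V_{h-i}(\xi)\le v/4\}$ for $3\le i\le h-h_0$. If $\xi$ is a point of $\Omega_i$, or a difference of two such points, then $V_{h-i}(\xi)\le v$. Since $D_h/D_{h-i}\le C^i$, Lemma 3 gives a constant $M\ge1$ such that
$$|\xi|\le\min(1/2,\lambda^i/\sigma)\qquad\text{or}\qquad|\xi|\ge M^{-i}T.$$
Cover $[-T,T]$ by at most $3M^i$ intervals of length less than $M^{-i}T$. Each meets $\Omega_i$ in a set of diameter at most $\lambda^i/\sigma$. Moreover, every point of $\Omega_i$ with $|\xi|>1/2$ has $|\xi|\ge M^{-i}T$. Therefore
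$$\int_{\Omega_i\cap\{1/2<|\xi|\le T\}}\frac{d\xi}{|\xi|}\le\frac{3(M^2\lambda)^i}{\sigma T}.$$
Outside $\Omega_i$ we have $\theta V_{h-3}\ge cr^i$. Split the domain according to the least $i$, if any, with $\xi\in\Omega_i$. The integral is at most
$$\frac C{\sigma T}\sum_{i\ge3}(M^2\lambda)^ie^{-cr^i}+Ce^{-cr^h}\log(2+2T).$$
The series converges. The last term is $O(1/(\sigma T))$, because $T$ and $\sigma T$ are at most $C^h$. ∎

## 4. Fourier estimates

Fix $n\ge2$ and $k\ge1$, and abbreviate $W=W_{n,k}$, $\varepsilon=\varepsilon_{n,k}$ and $H^{(L)}=H^{(L)}_{n,k}$. Put
$$F(x)=\mathbb P(S_n\le x,\ X_n^*=\lambda^k),\qquad\text{so that}\qquad\widehat F=f_k^n-f_{k-1}^n.$$
Further put
$$\sigma=\sqrt\theta\lambda^h,\qquad u=\sigma t,\qquad\omega(u)=\min(u^2,|u|^\alpha),$$
$$\eta=\sqrt{\varepsilon/n},\qquad b=\sum_{\ell=1}^h\nu_\ell\lambda^\ell,\qquad x_0=\lambda^k+nb.$$
We have $n/\sigma^2=q^{(2/\alpha-1)h}$. The quantity $1+b$ has order $(q\lambda)^h$, $h$ or $1$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Also $n\varepsilon\ge\theta^2\ge q^2$. Consequently
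$$\sigma\ge1,\qquad q^h\le\eta\le r\varepsilon,\qquad(1+b)/\sigma\le C\eta,\qquad|t|\lambda^h\le C|u|.\tag{4.1}$$

**Lemma 5.** *There is $c_1>0$ such that*
$$\mathcal E(s,t):=\Phi(s,\psi_k(t),\mathrm it)-\Phi(s,\psi_{k-1}(t),\mathrm it)=\sum_{L\ge0}\widehat H^{(L)}(t)s^L$$
*is holomorphic in $s$ for $|s|\le\varrho(u):=c_1/\big(\varepsilon(1+u^2)^2\big)$, and*
$$|\mathcal E(s,t)|\le CWe^{-c\omega(u)}\qquad(|s|\le\varrho(u)),\tag{4.2}$$
$$|e^{-\mathrm itx_0}\mathcal E(s,t)-\mathcal E(s,0)|\le CW|u|^{\alpha/2}\qquad(|u|\le1,\ |s|\le\varrho(1)).\tag{4.3}$$
*If $\varrho(u)\ge1$, then $\mathcal E(1,t)=\widehat F(t)$.*

*Proof.* For $0\le\tau\le1$ let $y_\tau(t)=\psi_{k-1}(t)+\tau\nu_ke^{\mathrm it\lambda^k}$, and put
$$g_\tau(t)=y_\tau(t)-y_\tau(0)=\chi(\mathrm it)+\sum_{\ell=1}^{k-1}\nu_\ell\big(e^{\mathrm it\lambda^\ell}-1\big)+\tau\nu_k\big(e^{\mathrm it\lambda^k}-1\big).$$
Since $y_\tau(0)=-q^{k-1}+\tau\nu_k$, the measure
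$$\Pi(d\tau)=W^{-1}n\nu_ke^{ny_\tau(0)}\,d\tau$$
is a probability measure on $[0,1]$. Under $\Pi$, the variable $n\nu_k(1-\tau)$ is a standard exponential conditioned to be at most $n\nu_k$. Its mean is therefore at most one.

We first prove three estimates:
$$\operatorname{Re}\,ng_\tau(t)\le-c\,\omega(u),\tag{4.4}$$
$$|g_\tau(t)|+|t|\le C\eta\big(|u|^{\alpha/2}+u^2\big),\qquad|y_\tau(0)|\le r\eta,\tag{4.5}$$
$$\int|ng_\tau(t)-\mathrm itnb|\,\Pi(d\tau)\le C|u|^{\alpha/2}\qquad(|u|\le1).\tag{4.6}$$

For (4.4), let $\ell$ be the largest integer with $\ell\le h-1$ and $|t|\lambda^\ell\le1$. Then $-\operatorname{Re}ng_\tau\ge n\nu_\ell(1-\cos t\lambda^\ell)$. If $\ell=h-1$, this is at least $cu^2$. Otherwise $|t|\lambda^\ell>1/\lambda$, and it is at least
$$cnq^\ell\ge cn|t|^\alpha=c\theta^{1-\alpha/2}|u|^\alpha\ge c|u|^\alpha.$$

For (4.5), use (4.1), the bound $|\chi(\mathrm it)|\le Ct^2$, the bound $\sum_{\ell=1}^h\nu_\ell|e^{\mathrm it\lambda^\ell}-1|\le b|t|$, and
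$$\sum_{\ell>h}\nu_\ell|e^{\mathrm it\lambda^\ell}-1|\le2\sum_{\ell>h}\nu_\ell|t\lambda^\ell|^{\alpha/2}\le Cq^h|u|^{\alpha/2}.\tag{4.7}$$

For (4.6), compare $ng_\tau-\mathrm itnb$ with $n\sum_{\ell\le h}\nu_\ell(e^{\mathrm it\lambda^\ell}-1-\mathrm it\lambda^\ell)$, which is $O(u^2)$. If $k>m$, then $\theta\le1$, and the difference is $O(|u|^{\alpha/2})$ by (4.7). If $k\le m$, the difference has modulus at most $n\nu_k(1-\tau)|t|\lambda^h$, whose $\Pi$-integral is $O(|u|)$.

Now define
$$R(s,y,w)=(n/s-1)\log\big(1+sy-\chi(sw)\big)-ny,$$
so that $\partial_y\Phi=ne^{ny+R}$. Put $U=1+u^2$. By (4.5) there is $C_1$ such that $|y_\tau(t)|$, $|y_\tau(0)|$ and $|t|$ are at most $C_1\eta U$. Consider the polydisc
$$|y|,|w|\le2C_1\eta U,\qquad|s|\le\varrho(u).$$
On it, $|s|\eta U\le rc_1$ by (4.1). For small $c_1$ we thus have $|sy-\chi(sw)|\le1/2$. So $R$ is holomorphic there, the singularity at $s=0$ being removable, and
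$$|R|\le C\big(n|s|\eta^2U^2+|s|\eta U\big)\le1.$$
Integrating $\partial_y\Phi$ from $y_0(t)$ to $y_1(t)$ gives
$$\mathcal E(s,t)=We^{\mathrm it\lambda^k}\int\exp\big\{ng_\tau(t)+R(s,y_\tau(t),\mathrm it)\big\}\,\Pi(d\tau).\tag{4.8}$$
Together with (4.4), this proves (4.2).

For $|u|\le1$ use the polydisc with $U=2$. Cauchy's estimates in $(y,w)$ and (4.5) give
$$|R(s,y_\tau(t),\mathrm it)-R(s,y_\tau(0),0)|\le C\eta^{-1}\big(|g_\tau(t)|+|t|\big)\le C|u|^{\alpha/2}.$$
Now (4.3) follows from (4.8), (4.6), and the inequality $|e^z-1|\le|z|$ for $\operatorname{Re}z\le0$.

The last assertion holds because $1+\psi_k(t)-\chi(\mathrm it)=f_k(t)$. ∎

**Lemma 6.** *We have $F(\infty)\le eW$. If $h\ge3$ and $\xi=t\lambda(\lambda-1)/(2\pi)$, then*
$$|\widehat F(t)|\le eWe^{-c\theta V_{h-3}(\xi)}.\tag{4.9}$$
*If moreover $|\xi|\le1/2$, then $|\widehat F(t)|\le eWe^{-c\omega(u)}$.*

*Proof.* We start from
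$$\widehat F(t)=n\nu_ke^{\mathrm it\lambda^k}\int_0^1\big(f_{k-1}(t)+\tau\nu_ke^{\mathrm it\lambda^k}\big)^{n-1}d\tau.$$
Put $J(t)=f_{k-1}(0)-|f_{k-1}(t)|\ge0$. The bracket has modulus at most $1+y_\tau(0)-J(t)\le e^{y_\tau(0)-J(t)}$. Since $y_\tau(0)\ge-1$ and $n-1\ge n/2$,
$$|\widehat F(t)|\le eWe^{-nJ(t)/2}.$$
At $t=0$ this is the first claim. For $h\ge3$,
$$J(t)\ge\tfrac12\big(f_{k-1}(0)^2-|f_{k-1}(t)|^2\big)\ge\nu_1\sum_{\ell=1}^{h-1}\nu_\ell\big(1-\cos t(\lambda^\ell-\lambda)\big)\ge c\sum_{\ell=1}^{h-1}q^\ell\Big\|\frac{t(\lambda^\ell-\lambda)}{2\pi}\Big\|^2.$$
The number $\xi\lambda^\ell$ is the difference of the arguments of $\|\cdot\|$ with indices $\ell+2$ and $\ell+1$. Hence $J(t)\ge cq^hV_{h-3}(\xi)$, which proves (4.9).

If $|\xi|\le1/2$, keep only the term of $V_{h-3}$ with the largest $\ell\le h-3$ such that $|\xi|\lambda^\ell\le1/2$. If $\ell=h-3$, we get $\theta V_{h-3}\ge cu^2$. Otherwise $|\xi|\lambda^\ell>1/(2\lambda)$, and $\theta V_{h-3}\ge cnq^\ell\ge cn|t|^\alpha\ge c|u|^\alpha$. ∎

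## 5. Proof of Theorem 2

**(a)** We use Esseen's smoothing inequality [12, Chapter V] in the following form. Let $F$ be the distribution function of a finite positive measure, possibly zero. Let $H$ be that of a finite signed measure with $\widehat H\in L^1$, and put $\mathcal R=\widehat F-\widehat H$. For all $x_0\in\mathbb R$ and $\sigma,T'>0$,
$$\|F-H\|_\infty\le C\Big(|\mathcal R(0)|+\int_{-T'}^{T'}\frac{|e^{-\mathrm itx_0}\mathcal R(t)-\mathcal R(0)e^{-\sigma^2t^2}|}{|t|}\,dt+\frac{\|\widehat H\|_1+|\mathcal R(0)|/\sigma}{T'}\Big).\tag{5.1}$$
For $\mathcal R(0)=0$ this is the usual inequality. The general case follows by adding to $H$ a Gaussian distribution function, centred at $x_0$ and multiplied by $\mathcal R(0)$.

Cauchy's estimates applied to (4.2) and (4.3) give
$$|\widehat H^{(L)}(t)|\le CW\varepsilon^Le^{-c\omega(u)}\tag{5.2}$$
for all $t$, and $|e^{-\mathrm itx_0}\widehat H^{(L)}(t)-\widehat H^{(L)}(0)|\le CW\varepsilon^L|u|^{\alpha/2}$ for $|u|\le1$. By (5.1), with the zero measure in place of $F$ and $T'\to\infty$,
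$$\|H^{(L)}\|_\infty\le CW\varepsilon^L.$$
Since $F(\infty)\le eW$, this proves (a) when $\varepsilon$ exceeds any fixed $\varepsilon_0>0$.

Assume now that $\varepsilon\le\varepsilon_0$, with $\varepsilon_0\le1$ small. Then $\varrho(1)\ge2$. Also $h\ge h_0+3$, because $q^h\le\varepsilon$, and $\theta\le r^h$, because $nq^{2h}\le1$. Let $H=H^{(0)}+\dots+H^{(L)}$ and $\mathcal R=\widehat F-\widehat H$.

If $\varrho(u)\ge2$, then $\mathcal R(t)$ is the Taylor remainder of $\mathcal E(\cdot,t)$ at $s=1$. In this range Lemma 5 gives $|\mathcal R(t)|\le CW\varepsilon^{L+1}e^{-c\omega(u)}$. It also gives
$$|e^{-\mathrm itx_0}\mathcal R(t)-\mathcal R(0)|\le CW\varepsilon^{L+1}|u|^{\alpha/2}\qquad(|u|\le1).\tag{5.3}$$

If $\varrho(u)<2$, then $1\le C\varepsilon(1+u^2)^2$, and so $e^{-c\omega(u)}\le C\varepsilon^{L+1}e^{-c\omega(u)/2}$. In this range we bound $\widehat H$ and $\widehat F$ separately, by (5.2) and Lemma 6. Altogether, for every $t$,
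$$|\mathcal R(t)|\le CW\varepsilon^{L+1}e^{-c\omega(u)}+eWe^{-c\theta V_{h-3}(\xi)}\mathbf 1_{\{|\xi|>1/2\}}.\tag{5.4}$$

Apply (5.1) with $T'=2\pi T/(\lambda(\lambda-1))$, where $T$ is as in Lemma 4. By (5.2), $\|\widehat H\|_1\le CW/\sigma$. Use (5.3) for $|u|\le1$, and (5.4) with Lemma 4 for $|u|>1$. We obtain
$$E_L(n,k)\le CW\Big(\varepsilon^{L+1}+\frac1{\sigma T}\Big).$$
As $\sigma T=D_h\theta^{d/2}$, part (a) follows from (3.1).

**(b)** We have $H^{(0)}(\infty)=W$, so $|F(\infty)-W|\le E_0(n,k)$. Therefore
$$\operatorname{err}(n,k-m)=\Big\|\frac F{F(\infty)}-\frac{H^{(0)}}W\Big\|_\infty\le\frac{2E_0(n,k)}W.$$
Now use (a) and $\Delta_{n,k}\le C\lambda^{-h}\le C\varepsilon_{n,k}$.

**(c)** We may assume that $\lambda$ is algebraic. Let $S'$ be a sum of $N\le n$ independent copies of $X$ conditioned on $X\le\lambda^h$. Each summand equals $\lambda^\ell$ with probability at most $q^{\ell-1}$. So the conjugate $S'^{(i)}$ has variance at most $r\theta B_i(h)^2$.

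Put $c_*=1-e^{-p}$. Let $\mathcal A$ be the set of possible values $x$ of $S'$ with
$$|x^{(i)}-\mathbb ES'^{(i)}|\le C\sqrt\theta\,B_i(h)\qquad(1\le i\le d).$$
For a suitable $C$, Chebyshev's inequality gives $\mathbb P(S'\in\mathcal A)\ge1-c_*/2$.

For distinct $x,x'\in\mathcal A$, the difference $x-x'$ is a nonzero element of $\mathfrak b^{-h}$. Its norm has modulus at least $a^{-h}$, so
$$|x-x'|\ge c\,a^{-h}\prod_{i=2}^d\big(\sqrt\theta\,B_i(h)\big)^{-1}.$$
The set $\mathcal A$ lies in an interval of length $C\sqrt\theta B_1(h)$. By (3.2), $\#\mathcal A\le1+CD_h\theta^{d/2}\le C/\Delta_{n,k}$.

If $k\le m$, take $N=n$. Since $n\nu_k=pr\theta>p$,
$$\mathbb P(X_n^*=\lambda^k\mid X_n^*\le\lambda^k)\ge1-(1-\nu_k)^n\ge c_*.$$
Hence $\mathbb P(S_n\in\mathcal A\mid X_n^*=\lambda^k)\ge1/2$.

If $k>m$, take $N=n-1$. Since $(1-q^m)^{n-1}\ge e^{-1/p}$,
$$\mathbb P(S_n\in\lambda^k+\mathcal A,\ X_n^*=\lambda^k)\ge\tfrac12n\nu_k(1-q^m)^{n-1}\ge c\,\mathbb P(X_n^*=\lambda^k).$$

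In both cases a set of at most $C/\Delta_{n,k}$ points has conditional probability at least $c$. This proves (c). ∎

## 6. Proof of Theorem 1

**Step 1: upper bounds.** For $k\ge m$ we have $\varepsilon_{n,k}\asymp\varepsilon_n$ and $\Delta_{n,k}\asymp\Delta_n$. The same holds for $k=m+j$ with $j$ fixed. For $k=m-i\geq1$ with $i\ge1$,
$$\varepsilon_{n,k}\le C^i\varepsilon_n,\qquad\Delta_{n,k}\le C^i\Delta_n,\qquad W_{n,k}\le\exp(-r^{i-1}).$$
Since $\sum_kW_{n,k}\le1$, Theorem 2(a) gives
$$\sum_{k\ge1}E_L(n,k)\le C\big(\varepsilon_n^{L+1}+\Delta_n\big).$$

Next, $\sum_{k\ge1}H^{(L)}_{n,k}=K^{(L)}_{n,\infty}-K^{(L)}_{n,0}$, and
$$\widehat K^{(L)}_{n,0}(t)=e^{-n}e^{n\chi(\mathrm it)}A_{n,L}(\chi(\mathrm it)-1,\mathrm it).$$
By (2.2), the bound $|\chi(\mathrm it)|\le Ct^2$, and (5.1) with $F=0$ and $T'\to\infty$, we get $\|K^{(L)}_{n,0}\|_\infty\le Cn^Ce^{-n}$. So $E_L(n)\le C(\varepsilon_n^{L+1}+\Delta_n)$ as well. The upper bound in (b) is Theorem 2(b).

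**Step 2: atoms.** Let $\lambda$ be algebraic. For large $n$ we have $\mathbb P(X_n^*=\lambda^{m+j})\ge c$, because $W_{n,m+j}\ge c$ and $E_0(n,m+j)\to0$. So Theorem 2(c) gives both lower bounds in (c).

The approximating functions are continuous, so each error is at least half the largest jump of the function approximated. Taking $L$ so large that $\varepsilon_n^{L+1}=O(\Delta_n)$ gives the upper bounds in (c). For every $L$ we also get
$$E_L(n,m+j)\ge c\Delta_n,\qquad E_L(n)\ge c\Delta_n.\tag{6.1}$$
For transcendental $\lambda$, (6.1) is trivial.

**Step 3: no term of the expansion degenerates.** We claim that for $L\ge1$, $k=m+j$ and large $n$,
$$\|H^{(L)}_{n,k}\|_\infty\ge c\varepsilon_n^L,\qquad\|K^{(L)}_{n,\infty}\|_\infty\ge c\varepsilon_n^L,\qquad\Big\|H^{(1)}_{n,k}-\frac{H^{(1)}_{n,k}(\infty)}{W_{n,k}}H^{(0)}_{n,k}\Big\|_\infty\ge c\varepsilon_n.\tag{6.2}$$

Suppose that distribution functions $M_n$ of finite signed measures tend uniformly to zero, and that $\widehat M_n\to\phi$ locally uniformly. Then $\phi=0$: integrate $\widehat M_n$ against a smooth compactly supported function, and use Fubini's theorem and integration by parts.

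So pass to the normalization of $Z_n$, and divide each function in (6.2) by the stated power of $\varepsilon_n$. By compactness, it suffices to show that its transform has a nonzero locally uniform limit along every sequence with $\gamma_n\to\gamma\in[q,1]$.

Write
$$\log\big(e^{-ny}\Phi(s,y,w)\big)=n\sum_{i\ge2}s^{i-1}\Gamma_i(y,w).$$
Each $\Gamma_i$ is a homogeneous polynomial of degree $i$, independent of $n$. We have $\Gamma_i(y,0)=(-1)^{i-1}y^i/i$ and $\Gamma_2=-\frac12(y^2+\chi''(0)w^2)$. By (2.3), the relevant arguments are
$$y=(\Psi+\mathrm iv\mu_n)/n,\qquad w=\mathrm ivn^{-1/\alpha},$$
with $(\Psi,v)$ in a bounded set.

* If $\alpha<1$, then $n\varepsilon_n^{1-i}\Gamma_i(y,w)=\Gamma_i(ny,nw)\to(-1)^{i-1}\Psi^i/i$.
* If $\alpha\ge1$, then $y,w=O(\sqrt{\varepsilon_n/n})$ and $n\varepsilon_n\to\infty$. So $n\varepsilon_n^{1-i}\Gamma_i\to0$ for $i\ge3$, while $n\varepsilon_n^{-1}\Gamma_2\to c_2v^2$. Here $c_2=\frac12(pr/\log r)^2$ if $\alpha=1$, and $c_2=\frac12((\mathbb EX)^2+\chi''(0))$ if $\alpha>1$. In both cases $c_2>0$.

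Thus $\varepsilon_n^{-L}A_{n,L}(y,w)\to\mathcal B_L(\Psi,v)$ locally uniformly. For $\alpha<1$, $\mathcal B_L$ is a polynomial in $\Psi$ alone, with leading term $(-\Psi^2/2)^L/L!$. For $\alpha\ge1$, $\mathcal B_L=(c_2v^2)^L/L!$.

The functions $\Psi_{j,\gamma}(v)$ are jointly continuous in $(\gamma,v)$. So the first function in (6.2) has limiting transform
$$\phi_L(v)=e^{\Psi_{j,\gamma}(v)}\mathcal B_L(\Psi_{j,\gamma}(v),v)-e^{\Psi_{j-1,\gamma}(v)}\mathcal B_L(\Psi_{j-1,\gamma}(v),v).$$
Let $v\to\infty$ through multiples of $2\pi/x_j$. Then $\Psi_{j,\gamma}-\Psi_{j-1,\gamma}=\gamma\nu_j$ is a positive constant, and $|\Psi_{j,\gamma}(v)|\to\infty$ as in (2.2). Hence $|\phi_L(v)/\phi_0(v)|\to\infty$ for $L\ge1$. So $\phi_L$ is not a constant multiple of $\phi_0$, which proves the first and third bounds in (6.2).

The second function has limiting transform $e^{\Psi_{\infty,\gamma}(v)}\mathcal B_L(\Psi_{\infty,\gamma}(v),v)$, which is nonzero for large $v$. This proves (6.2).

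**Step 4: lower bounds.** By (6.2) and Step 1, for large $n$,
$$E_L(n,m+j)\ge\|H^{(L+1)}_{n,m+j}\|_\infty-E_{L+1}(n,m+j)\ge c\varepsilon_n^{L+1}-C\Delta_n.$$
Combined with (6.1), this gives $E_L(n,m+j)\ge c(\varepsilon_n^{L+1}+\Delta_n)$, and hence the same bound for the sum over $k$. The same argument applies to $E_L(n)$. This proves (a).

Finally take $k=m+j$ and use the notation of Section 4. Then
$$F-\frac{F(\infty)}WH^{(0)}=H^{(1)}-\frac{H^{(1)}(\infty)}WH^{(0)}+O\big(E_1(n,k)\big).$$
Here $E_1(n,k)=O(\varepsilon_n^2+n^{-1/\alpha})=o(\varepsilon_n)$. By the third bound in (6.2), the left side has supremum norm at least $c\varepsilon_n$. Dividing by $F(\infty)\le1$ gives $\operatorname{err}(n,j)\ge c\varepsilon_n$, which proves (b). ∎
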